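# Extreme localisation at a defect from one Wronskian: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Cherdantsev, Cherednichenko and Cooper (arXiv:1702.03538) concerns a one-dimensional high-contrast periodic operator with a defect. Its first two assertions match the eigenvalues in spectral gaps with the Neumann eigenvalues of the defect. The third says that the eigenfunctions decay at a rate of order $1/\varepsilon$. We give a short proof: one Wronskian factorises up to $O(\varepsilon)$, and Rouché's theorem applies.

The factorisation also shows that the first two assertions are false as printed. We prove them, with stronger eigenfunction estimates, under a condition that is both necessary and sufficient. We prove the third unconditionally. We also give an explicit counterexample and a sharp substitute valid for all small $\varepsilon$.

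## 1. Introduction

### Setting

Let $0<h<1$, $Y_0=(0,h)$, $Y_1=(h,1)$ and $D=(d_-,d_+)$. The functions $a_j,\rho_j$ on $Y_j$ and $a_D,\rho_D$ on $D$ are measurable and lie between positive constants. Extend $a_j,\rho_j$ with period 1, and put $\rho=\rho_j$ on $Y_j+\mathbb Z$. Define

$$
(a^\varepsilon,\rho^\varepsilon)(x)=
\begin{cases}
(a_D,\rho_D)(x), & x\in D,\\
(\varepsilon^2a_0,\rho_0)(x/\varepsilon), & x\notin D,\ x/\varepsilon\in Y_0+\mathbb Z\quad\text{(soft layers)},\\
(a_1,\rho_1)(x/\varepsilon), & x\notin D,\ x/\varepsilon\in Y_1+\mathbb Z\quad\text{(stiff layers)}.
\end{cases}
$$

Let $A_\varepsilon$ be the self-adjoint operator in $L^2(\mathbb R,\rho^\varepsilon dx)$ with form $\int a^\varepsilon|u'|^2$ on $H^1(\mathbb R)$. Its eigenfunctions are the nonzero $H^1(\mathbb R)$ solutions of

$$
-(a^\varepsilon u')'=\lambda\rho^\varepsilon u. \tag{1}
$$

Let $A_N$ be the operator $u\mapsto-\rho_D^{-1}(a_Du')'$ on $D$ with Neumann conditions.

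For real $\theta$, put
$$V_\theta=\{v\in H^1(0,1): v(1)=e^{i\theta}v(0),\ v'=0\text{ on }Y_1\}.$$
The *limit spectrum* $\Sigma$, written $\bigcup_\theta\sigma(A_\theta)$ in [1], is the set of $\lambda$ for which there are $\theta$ and $0\ne\psi\in V_\theta$ with

$$
\int_{Y_0}a_0\psi'\overline{v'}=\lambda\int_0^1\rho\psi\bar v\qquad\text{for all }v\in V_\theta. \tag{2}
$$

Let $v_1,v_2$ solve $-(a_0v')'=\lambda\rho_0v$ on $Y_0$, with $(v,a_0v')(0)=(1,0)$ and $(0,1)$ respectively. Put

$$
\Delta(\lambda)=v_1(h)+(a_0v_2')(h)-\lambda v_2(h)\int_{Y_1}\rho_1 .
$$

Throughout, **$\lambda_0\in\mathbb R\setminus\Sigma$ is fixed**. Let $\mu_1$ be the root of $\mu^2-\Delta(\lambda_0)\mu+1$ of smaller modulus, and put $\gamma_0=\bigl|\ln|\mu_1|\bigr|$.

### The known result

The main theorem of [1], Theorem 2.4, makes three assertions as $\varepsilon\to0$.

**(I)** If $\lambda_0\in\sigma(A_N)$, then $\lambda_0$ is simple, and there are simple eigenvalues $\lambda_\varepsilon\to\lambda_0$ of $A_\varepsilon$, unique for small $\varepsilon$. With $u_\varepsilon,u_0$ the corresponding normalised eigenfunctions, suitably signed,
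$$
|\lambda_\varepsilon-\lambda_0|\le C\varepsilon,\qquad
\|u_\varepsilon-u_0\|_{L^2(D)}\le C\varepsilon^{1/2},\qquad
\|u_\varepsilon\|_{L^2(\mathbb R\setminus D)}\le C\varepsilon^{1/2}.
$$

**(II)** If eigenvalues $\lambda_\varepsilon$ of $A_\varepsilon$ converge to $\lambda_0$, then $\lambda_0\in\sigma(A_N)$.

**(III)** If eigenvalues $\lambda_\varepsilon$ converge to $\lambda_0$ and $\nu<\gamma_0$, then their eigenfunctions satisfy $e^{\nu\operatorname{dist}(\cdot,D)/\varepsilon}u_\varepsilon\in L^2(\mathbb R)$ for small $\varepsilon$.

In (III), $\nu$ is fixed before $\varepsilon$ is taken small. This is what the argument in [1] gives, and Section 5 shows that the other order is false.

The argument in [1] has three parts:

- Section 4 builds two-scale quasimodes with correctors. It uses stability of the essential spectrum and the spectral convergence theorem of [3].
- Section 5 and the two appendices give a compactness argument, using a decomposition of the eigenfunctions, cut-offs, the Floquet–Bloch transform and a Weyl criterion for forms.
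- Section 6 proves (III) by transfer matrices.

The decay rate was predicted formally in [3], and higher-dimensional analogues are in [4, 5]. I know of no treatment of this theorem other than [1] and its journal version [2].

The abstract of [2] omits the sentence of [1] that announces (II). I have not seen the body of [2]. All comparisons below therefore refer to [1], and I claim no priority for noticing that (II) needs to be changed.

### What is new

Assertions (I) and (II) cannot be proved as printed, because they are false (Section 5). This paper provides:

1. A short proof of (III), and of (I) and (II) under an explicit non-resonance condition (Theorem 1). The error on $D$ improves from $\varepsilon^{1/2}$ in $L^2$ to $\varepsilon$ in $W^{1,\infty}$.
2. A proof that the condition is necessary, so that it cannot be weakened (Theorem 2).
3. A sharp version of (I) that needs no condition (Theorem 3).

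The whole proof of Theorem 1 consists of Lemma 1 and Section 3. No result of [1–3] is used. Besides Rouché's theorem, it needs one standard fact. If a linear ODE system has bounded measurable coefficients that depend polynomially on parameters, then its fundamental matrix is entire in those parameters and jointly continuous in all variables. This follows from locally uniform convergence of the Picard series.

Matching decaying Floquet solutions across a defect by a Wronskian, or Evans function, is classical; see [6]. Our argument for (III) is a shortened form of [1, §6]. The extra eigenvalues in Theorem 2 come from edge states, which are known to cross spectral gaps as a cut or dislocation moves [7, 8]. The simplification comes from writing the problem so that it is regular at $\varepsilon=0$, and from the resulting factorisation (9).

## 2. The cell system and the results

Outside $D$, write $u(x)=\psi(x/\varepsilon)$ and $(a^\varepsilon u')(x)=\varepsilon\,p(x/\varepsilon)$. Then (1) becomes the 1-periodic system

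$$
\psi'=b^\varepsilon p,\qquad p'=-\lambda\rho\psi,\qquad
b^\varepsilon=\begin{cases}1/a_0&\text{on }Y_0+\mathbb Z,\\ \varepsilon^2/a_1&\text{on }Y_1+\mathbb Z.\end{cases} \tag{3}
$$

This system makes sense at $\varepsilon=0$. A nonzero solution has $\psi\not\equiv0$ on $Y_0$, because $p=a_0\psi'$ there.

Let $M(\lambda,\varepsilon)$ be the matrix taking $(\psi,p)(0)$ to $(\psi,p)(1)$. It is entire in $(\lambda,\varepsilon)$. Its determinant is 1, since the system is trace-free. At $\varepsilon=0$ the function $\psi$ is constant on $Y_1$, so

$$
M(\lambda,0)=\begin{pmatrix}1&0\\-\lambda\int_{Y_1}\rho_1&1\end{pmatrix}
\begin{pmatrix}v_1(h)&v_2(h)\\(a_0v_1')(h)&(a_0v_2')(h)\end{pmatrix},
\qquad \operatorname{tr}M(\lambda,0)=\Delta(\lambda). \tag{4}
$$

The next fact is also in [1, §3].

**Lemma 1.** *A real $\lambda$ lies in $\Sigma$ if and only if $|\Delta(\lambda)|\le2$.*

*Proof.* The inequality says that $M(\lambda,0)$ has an eigenvalue $e^{i\theta}$ with $\theta$ real. For a solution of (3) with $\varepsilon=0$, and $v\in V_\theta$, integrating $(p\bar v)'$ gives
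$$
\int_{Y_0}a_0\psi'\overline{v'}-\lambda\int_0^1\rho\psi\bar v=\bigl(e^{-i\theta}p(1)-p(0)\bigr)\overline{v(0)} .
$$
So an eigenvector for $e^{i\theta}$ yields a nonzero solution of (2).

Conversely, a solution $\psi\in V_\theta$ of (2) satisfies $-(a_0\psi')'=\lambda\rho_0\psi$ on $Y_0$ and is constant on $Y_1$. It is therefore the first component of a solution of (3) with $\varepsilon=0$. The identity then forces $p(1)=e^{i\theta}p(0)$. ∎

Thus $M(\lambda_0,0)$ has distinct real eigenvalues $\mu_1^{\pm1}$, with $|\mu_1|<1$. Fix corresponding real eigenvectors $e_\pm$. Let $f_\pm$ be the first component of the solution of (3) at $(\lambda_0,0)$ with initial value $e_\pm$. It decays at $\pm\infty$.

Let $t_\pm=t_\pm(\varepsilon)\in[0,1)$ be the fractional part of $d_\pm/\varepsilon$. We call a sequence or family $\varepsilon\to0$ **non-resonant** if

$$
\liminf_{\varepsilon\to0}\,|f_-(t_-)\,f_+(t_+)|>0. \tag{NR}
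$$

In words, each end of the defect stays away from the zeros of the Floquet solution that decays on its side.

**Theorem 1.**

(a) *Assertion (III) always holds. More precisely, there are $\gamma_\varepsilon\to\gamma_0$ such that $e^{\nu\operatorname{dist}(\cdot,D)/\varepsilon}u_\varepsilon\in L^2(\mathbb R)$ if and only if $\nu<\gamma_\varepsilon$.*

(b) *Under (NR), assertions (I) and (II) hold. Moreover, in (I),*
$$
\|u_\varepsilon-u_0\|_{W^{1,\infty}(D)}\le C\varepsilon,\qquad
|u_\varepsilon(x)|\le Ce^{-\gamma_\varepsilon\operatorname{dist}(x,D)/\varepsilon}\quad(x\in\mathbb R). \tag{5}
$$

**Theorem 2.** *Let $\varepsilon\to0$ along a sequence with $t_\pm\to\tau_\pm\in[0,1]$. Let $m$ be the number of true statements among*
$$
\lambda_0\in\sigma(A_N),\qquad f_-(\tau_-)=0,\qquad f_+(\tau_+)=0 .
$$
*Then a fixed neighbourhood of $\lambda_0$ contains exactly $m$ distinct eigenvalues of $A_\varepsilon$ for small $\varepsilon$, and they converge to $\lambda_0$. Consequently:*

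(a) *Assertions (I) and (II) hold along a given sequence and all its subsequences if and only if that sequence satisfies (NR).*

(b) *Whatever the coefficients and the defect, every positive $\lambda_0\notin\Sigma$ is a limit of eigenvalues along some sequence $\varepsilon\to0$.*

**Theorem 3.** *Let $\lambda_0\in\sigma(A_N)\setminus\Sigma$. There is an open interval $J\ni\lambda_0$ such that, for all small $\varepsilon$, the spectrum of $A_\varepsilon$ in $J$ consists of one, two or three simple eigenvalues. One of them is within $C\varepsilon^{1/2}$ of $\lambda_0$. The function $u_0$, extended by zero, is within $C\varepsilon^{1/2}$ in $L^2(\mathbb R)$ of the span of their eigenfunctions.*

Section 5 shows that this eigenvalue bound cannot be improved.

**Checking (NR).** Suppose $v_2(h)\ne0$ at $\lambda_0$. This is automatic when $a_0,\rho_0$ are constant, since then $v_2(h)=0$ gives $\Delta=\pm2$.

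By (4), $(0,1)^{\mathsf T}$ is then not an eigenvector. So $f_\pm(0)\neq0$, and $f_\pm$ is a nonzero constant on $[h,1]$. The zeros of $f_\pm$ in $[0,h]$ are isolated, because the continuous function $a_0f_\pm'$ does not vanish at them.

In this case (NR) only asks $t_\pm$ to stay away from finitely many points of $(0,h)$. In particular, it holds whenever the ends of $D$ do not cut a soft layer.

## 3. Proof of Theorem 1

### Step 1. Decaying solutions

For complex $(\lambda,\varepsilon)$ near $(\lambda_0,0)$, the matrix $M$ has simple eigenvalues $\mu^{\pm1}$. Here $\mu=\mu(\lambda,\varepsilon)$ is holomorphic and $|\mu|<1$. The corresponding eigenvectors
$$
\frac{(M-\mu^{\mp1})e_\pm}{\mu^{\pm1}-\mu^{\mp1}}
$$
are holomorphic, real for real parameters, and equal to $e_\pm$ at $(\lambda_0,0)$. Let $(\psi_\pm,p_\pm)(y;\lambda,\varepsilon)$ be the solutions of (3) with these initial values. Then

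$$
(\psi_\pm,p_\pm)(y\pm1)=\mu\,(\psi_\pm,p_\pm)(y). \tag{6}
$$

From now on $\lambda$ lies in a small closed disc $B$ centred at $\lambda_0$, and $\varepsilon$ is small. For $y\in[0,1]$, these solutions are uniformly bounded and, by Cauchy's estimates, uniformly Lipschitz in $(\lambda,\varepsilon)$.

For $\varepsilon>0$, let $u_\pm$ be the solution of (1) on $\mathbb R$ such that

$$
u_\pm(x)=\psi_\pm\Bigl(t_\pm+\frac{x-d_\pm}{\varepsilon}\Bigr)\qquad\text{for }\pm(x-d_\pm)\ge0 . \tag{7}
$$

This is legitimate because the argument of $\psi_\pm$ differs from $x/\varepsilon$ by an integer.

By (6), $u_\pm$ and $u_\pm'$ decay exponentially at $\pm\infty$, while $\psi_\mp$ is not square integrable there. So the solutions of (1) that are square integrable at $\pm\infty$ are exactly the multiples of $u_\pm$. Hence the eigenvalues of $A_\varepsilon$ in $B$ are simple, and they are exactly the zeros of the Wronskian
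$$
W_\varepsilon(\lambda)=u_-\,(a^\varepsilon u_+')-(a^\varepsilon u_-')\,u_+ ,
$$
which is independent of $x$ and holomorphic in $\lambda$. These zeros are real, since $A_\varepsilon$ is self-adjoint.

Now let $\lambda_\varepsilon\to\lambda_0$ be eigenvalues, and put $\gamma_\varepsilon=-\ln|\mu(\lambda_\varepsilon,\varepsilon)|$. Then $\gamma_\varepsilon\to\gamma_0$. By (6) and (7), on each side of $D$ the function $|u_\varepsilon|$ equals $e^{-\gamma_\varepsilon\operatorname{dist}(x,D)/\varepsilon}$ times a continuous periodic function that is not identically zero. This proves (a).

### Step 2. The factorisation

Let $T(\lambda)$ be the matrix taking $(u,a_Du')(d_-)$ to $(u,a_Du')(d_+)$ for solutions of (1) on $D$. It does not depend on $\varepsilon$. Let $\phi_\lambda$ be the solution on $D$ with data $(1,0)$ at $d_-$, and put
$$
N(\lambda)=-T_{21}(\lambda)=-(a_D\phi_\lambda')(d_+).
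$$
The eigenvalues of $A_N$ are the zeros of $N$, and each eigenspace is spanned by $\phi_\lambda$.

Evaluate the Wronskian at $d_+$. With $\psi_\pm,p_\pm$ taken at $t_\pm$,

$$
\begin{aligned}
W_\varepsilon&=\det\left[\,T\binom{\psi_-}{\varepsilon p_-},\ \binom{\psi_+}{\varepsilon p_+}\right]\\
&=N\psi_-\psi_++\varepsilon\,(T_{11}\psi_-p_+-T_{22}p_-\psi_+)+\varepsilon^2T_{12}p_-p_+ .
\end{aligned} \tag{8}
$$

Therefore, uniformly on $B$,

$$
\boxed{\,W_\varepsilon(\lambda)=N(\lambda)\,\psi_-(t_-;\lambda,0)\,\psi_+(t_+;\lambda,0)+O(\varepsilon).\,} \tag{9}
$$

### Step 3. Eigenvalues

Assume (NR), and recall that $\psi_\pm(\cdot\,;\lambda_0,0)=f_\pm$. After shrinking $B$, the numbers $\psi_\pm(t_\pm;\lambda,0)$ and $\psi_\pm(t_\pm;\lambda,\varepsilon)$ are bounded away from zero for $\lambda\in B$ and small $\varepsilon$. Divide (9) by the two $\psi$-factors. The eigenvalues in $B$ are then the zeros of a holomorphic function of the form
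$$
N(\lambda)+O(\varepsilon).
$$

If $N(\lambda_0)\ne0$, this function has no zero in a fixed neighbourhood of $\lambda_0$ for small $\varepsilon$. This proves (II).

If $N(\lambda_0)=0$, Green's identity on $D$ gives

$$
N(\lambda)\,\phi_{\lambda_0}(d_+)=(\lambda-\lambda_0)\int_D\rho_D\,\phi_\lambda\phi_{\lambda_0}, \tag{10}
$$

so the zero is simple. Shrink $B$ so that $|N(\lambda)|\ge c|\lambda-\lambda_0|$ on $B$, with $c>0$. By Rouché's theorem, $B$ contains exactly one eigenvalue $\lambda_\varepsilon$ for small $\varepsilon$. It satisfies
$$
c|\lambda_\varepsilon-\lambda_0|\le|N(\lambda_\varepsilon)|\le C\varepsilon .
$$

### Step 4. Eigenfunctions

At $\lambda=\lambda_\varepsilon$, take the eigenfunction $w=u_-/\psi_-(t_-)$. Its data at $d_-$ are $(w,a_Dw')=(1,O(\varepsilon))$. Since also $\lambda_\varepsilon=\lambda_0+O(\varepsilon)$, we get
$$
\|w-\phi_{\lambda_0}\|_{W^{1,\infty}(D)}\le C\varepsilon .
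$$

On the two sides of $D$ we have $w=w(d_\pm)\,u_\pm/\psi_\pm(t_\pm)$. The denominators are bounded away from zero, so (6) and (7) give
$$
|w(x)|\le Ce^{-\gamma_\varepsilon\operatorname{dist}(x,D)/\varepsilon},
\qquad\text{and hence}\qquad \int_{\mathbb R\setminus D}w^2\le C\varepsilon .
$$

It follows that $\|w\|_{L^2(\mathbb R)}=\|\phi_{\lambda_0}\|_{L^2(D)}+O(\varepsilon)$. The same holds for the norms weighted by $\rho^\varepsilon$ and $\rho_D$. With either normalisation, $u_\varepsilon=w/\|w\|$ and $u_0=\phi_{\lambda_0}/\|\phi_{\lambda_0}\|$ satisfy (5), and therefore the remaining estimates in (I). ∎

## 4. Necessity of (NR): proof of Theorem 2

We count zeros in (9). A dot denotes $\partial_\lambda$.

**The factors have simple zeros.** From (3),
$$(\psi\dot p-p\dot\psi)'=-\rho\psi^2.$$
Iterating and differentiating (6) shows that $\dot\psi_\pm,\dot p_\pm$ also decay at $\pm\infty$. So, for real $\lambda$ and $\varepsilon\ge0$,

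$$
(\psi_\pm\dot p_\pm-p_\pm\dot\psi_\pm)(t)=\int_t^{\pm\infty}\rho\,\psi_\pm^2\ne0 . \tag{11}
$$

Thus $\psi_\pm$ and $\dot\psi_\pm$ never vanish together. Combined with (10), this shows that
$$
G(\lambda)=N(\lambda)\,\psi_-(\tau_-;\lambda,0)\,\psi_+(\tau_+;\lambda,0)
$$
vanishes at $\lambda_0$ to order exactly $m$.

**The Wronskian has simple zeros.** Write $[u,v]=a^\varepsilon(uv'-u'v)$. The same computation for (1) gives
$$
[u_\pm,\dot u_\pm](x)=\int_x^{\pm\infty}\rho^\varepsilon u_\pm^2 .
$$
At a zero of $W_\varepsilon$, the functions $u_\pm$ are real and $u_-=\kappa u_+$ with $\kappa\ne0$. Hence
$$
\dot W_\varepsilon=[\dot u_-,u_+]+[u_-,\dot u_+]
=-\kappa^{-1}[u_-,\dot u_-]+\kappa\,[u_+,\dot u_+]
=\kappa\int_{\mathbb R}\rho^\varepsilon u_+^2\ne0 .
$$

**The count.** By (9), $W_\varepsilon\to G$ uniformly on $B$. By Rouché's theorem, every sufficiently small disc about $\lambda_0$ eventually contains exactly $m$ zeros of $W_\varepsilon$, counted with multiplicity. They are simple zeros, so they are $m$ distinct eigenvalues.

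**(a)** Sufficiency is Theorem 1. If (NR) fails, pass to a subsequence with $t_\pm\to\tau_\pm$ and $f_-(\tau_-)f_+(\tau_+)=0$. If $\lambda_0\notin\sigma(A_N)$, then $m\ge1$ and (II) fails. If $\lambda_0\in\sigma(A_N)$, then $m\ge2$ and the uniqueness in (I) fails.

**(b)** Let $\lambda_0>0$. Each of $f_\pm$ has a zero in $[0,1)$. Otherwise $r=p_\pm/\psi_\pm$, taken at $(\lambda_0,0)$, would be a periodic function with
$$r'=-\lambda_0\rho-b^0r^2<0,$$
which is impossible. At least one of $d_\pm$ is nonzero, and the corresponding $t_\pm(\varepsilon)$ takes every value in $[0,1)$ for arbitrarily small $\varepsilon$. Choose $\varepsilon\to0$ so that it equals a zero of $f_\pm$. Then pass to a subsequence on which the other fractional part converges. This gives $m\ge1$. ∎

## 5. An explicit counterexample

Take $h=\frac12$, $a_1=\rho_1=1$, and
$$
a_0=\rho_0=1\ \text{ on }(0,\tfrac14),\qquad a_0=\rho_0=2\ \text{ on }(\tfrac14,\tfrac12).
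$$
Let $D=(0,1)$, $\rho_D=1$ and $\lambda_0=4\pi^2$. Multiplying the matrices of the three layers gives

$$
M(\lambda_0,0)=
\begin{pmatrix}1&0\\-2\pi^2&1\end{pmatrix}
\begin{pmatrix}0&\frac1{4\pi}\\-4\pi&0\end{pmatrix}
\begin{pmatrix}0&\frac1{2\pi}\\-2\pi&0\end{pmatrix}
=\begin{pmatrix}-\frac12&0\\ \pi^2&-2\end{pmatrix}.
$$

The trace is $-\frac52$, so $\lambda_0\notin\Sigma$ and $\mu_1=-\frac12$. Take $e_-=(0,1)^{\mathsf T}$ and $e_+=(1,2\pi^2/3)^{\mathsf T}$. Since $d_-=0$, we have $f_-(t_-)=f_-(0)=0$ for *every* $\varepsilon$.

**Failure of (II).** Let $a_D=9$. Then $\sigma(A_N)=\{9\pi^2j^2:j=0,1,\dots\}$ does not contain $\lambda_0$. But every sequence $\varepsilon\to0$ has a subsequence to which Theorem 2 applies with $m\ge1$. So $A_\varepsilon$ has eigenvalues converging to $\lambda_0$, even as $\varepsilon\to0$ through all values.

**Failure of (I).** Let $a_D=1$ and $\varepsilon=1/n$, so that $t_\pm=0$. Then
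$$T(\lambda_0)=I,\qquad N(\lambda)=\sqrt\lambda\sin\sqrt\lambda,\qquad N(\lambda_0)=0,\qquad \dot N(\lambda_0)=\tfrac12.$$
The function $f_-$ equals $\sin(2\pi y)/(2\pi)$ on $[0,\frac12]$ and vanishes on $[\frac12,1]$. By (11) and (6),
$$
\dot\psi_-(0;\lambda_0,0)=\int_{-\infty}^0\rho f_-^2=\frac{3}{32\pi^2}\sum_{j\ge1}4^{-j}=\frac1{32\pi^2}.
$$
Substituting in (8) gives, uniformly for bounded complex $z$,
$$
\varepsilon^{-1}W_\varepsilon(\lambda_0+z\sqrt\varepsilon)=\frac{z^2}{64\pi^2}-1+O(\sqrt\varepsilon).
$$
By Rouché's theorem there are two eigenvalues

$$
\lambda_\varepsilon^\pm=4\pi^2\pm8\pi\sqrt\varepsilon+O(\varepsilon). \tag{12}
$$

Theorem 2, with $m=2$, shows that there are no others near $\lambda_0$. So both uniqueness and the $O(\varepsilon)$ bound fail.

The eigenfunction estimates fail too. On $D$, the eigenfunction $u_-$ at $\lambda^\pm_\varepsilon$ equals $\pm\frac{\sqrt\varepsilon}{4\pi}\cos2\pi x+O(\varepsilon)$. The integrals of $\rho^\varepsilon u_-^2$ over $D$ and over $(-\infty,0)$ are thus both asymptotic to $\varepsilon/(32\pi^2)$. The integral over $(1,\infty)$ is $O(\varepsilon^2)$. In the limit, half of the weighted mass lies outside the defect.

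**The order of quantifiers in (III).** In this example
$$
\Delta(k^2)=2\cos^2\tfrac k4-\tfrac52\sin^2\tfrac k4-\tfrac38k\sin\tfrac k2,
\qquad \dot\Delta(\lambda_0)=\tfrac3{32}.
$$
By (12), $|\operatorname{tr}M(\lambda_\varepsilon^+,\varepsilon)|<\frac52$ for small $\varepsilon$, so $\gamma_\varepsilon<\gamma_0$ for this eigenvalue. By Theorem 1(a), no threshold for $\varepsilon$ works for all $\nu<\gamma_0$ at once.

**Where the argument of [1] breaks.** Section 4 of [1] scales the Floquet solutions to match $u_0(d_\pm)$ and states that the scaling factors are bounded. This amounts to dividing by $f_\pm(t_\pm)$, so it tacitly assumes (NR).

The proof of Theorem 5.1 of [1] passes from smallness of $u_\varepsilon$ at distance more than $\varepsilon^\alpha$ from $D$, with $\alpha<1$, to smallness on all of $\mathbb R\setminus D$. This misses mass concentrated at distance of order $\varepsilon$ from $D$, as in the example.

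## 6. Proof of Theorem 3

There is an open interval $J\subset B$ about $\lambda_0$ that contains at most three eigenvalues for all small $\varepsilon$. Otherwise four distinct eigenvalues would converge to $\lambda_0$ along some sequence, and a subsequence with convergent $t_\pm$ would contradict Theorem 2.

There is no other spectrum in $J$. Indeed, fix $\varepsilon$ and $\lambda\in J$ with $W_\varepsilon(\lambda)\ne0$, and put $\gamma=-\ln|\mu|$. By (6), $u_\pm$ and $u_\pm'$ are $O(e^{\mp\gamma x/\varepsilon})$ on all of $\mathbb R$. Hence the Green kernel
$$
-\,u_-(\min(x,s))\,u_+(\max(x,s))/W_\varepsilon(\lambda)
$$
and its $x$-derivative are $O(e^{-\gamma|x-s|/\varepsilon})$. The kernel therefore defines a bounded inverse of $A_\varepsilon-\lambda$.

The rest is a form version of the quasimode argument of Vishik and Lyusternik [9]. Extend $u_0$ to $w\in H^1(\mathbb R)$ as follows. On each side of $D$, keep it constant up to the first complete soft layer, take it linearly to zero across that layer, and continue by zero. Then
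$$
\int_{\mathbb R\setminus D}\bigl(a^\varepsilon|w'|^2+\rho^\varepsilon|w|^2\bigr)\le C\varepsilon .
$$
Since $u_0$ is a Neumann eigenfunction, $D$ contributes nothing to the left side of the next inequality. So Cauchy–Schwarz gives
$$
\Bigl|\int_{\mathbb R}\bigl(a^\varepsilon w'\overline{v'}-\lambda_0\rho^\varepsilon w\bar v\bigr)\Bigr|
\le C\sqrt\varepsilon\,\|(A_\varepsilon+1)^{1/2}v\|\qquad\text{for all }v\in H^1(\mathbb R).
$$
Take $v=(A_\varepsilon-\lambda_0)(A_\varepsilon+1)^{-1}w$, and let $\omega$ be the spectral measure of $w$ for $A_\varepsilon$. We obtain
$$
\int_{[0,\infty)}\frac{(s-\lambda_0)^2}{s+1}\,d\omega(s)\le C\varepsilon . \tag{13}
$$

Outside $J$ the integrand is bounded below by a positive constant, so $\omega(\mathbb R\setminus J)\le C\varepsilon$. Thus $w$, and hence $u_0$, is within $C\sqrt\varepsilon$ of the spectral subspace for $J$. It also follows that $\omega(J)$ is bounded below by a positive constant. By (13), $J$ then contains an eigenvalue within $C\sqrt\varepsilon$ of $\lambda_0$. ∎
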